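# LISA as a test of pre-big-bang physics: a sharp bound on the gravitational-wave background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically what LISA can learn about the Gasperini–Veneziano model of pre-big-bang cosmology. Normalizing gravitons and axions to the same vacuum and eliminating the bounce scale $H_1$ with the observed scalar amplitude, we derive a sharp upper bound on the gravitational-wave background (GWB) over the parameter space of the minimal model. Its value is $h^2\Omega_{\rm GW}\simeq1.4\times10^{-14}$, about 770 times below the maximum of the template used in current forecasts. Even without foregrounds, the signal-to-noise ratio in LISA cannot exceed 1.3 in four years. Thus LISA cannot measure the parameters of the minimal model, and any signal it detects is too loud to come from that model. For the non-minimal model, we find a sum rule that converts one measured amplitude into a nonzero lower bound on either the red tilt of the GWB or the violation of S-duality. The sum rule also gives closed-form intervals for $H_1$ and for the initial axion amplitude in the minimal model.

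## 1 Introduction

A gravitational-wave background (GWB) of primordial origin would carry information on curvatures far beyond the reach of laboratory physics. The Laser Interferometer Space Antenna (LISA) [1] will search for such a signal in the millihertz band. Few models motivated by quantum gravity are expected to be loud enough, and the pre-big-bang scenario [2] has long been counted among them.

In this scenario, a phase of growing curvature and string coupling ends in a bounce. Its graviton spectrum was estimated in [3] and computed with all numerical factors in [4]. It was later understood that the Kalb–Ramond axion can generate the anisotropies of the cosmic microwave background (CMB) by acting as a curvaton [5–7]. This ties the GWB to the measured scalar amplitude. The link was first exploited in [8], with an order-of-magnitude normalization of the graviton spectrum. The resulting template was used to maximize the signal [9] and to construct a non-minimal extension [10]. The model has also been confronted with existing data [11].

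The most detailed LISA forecast is that of Vilas Currás and Calcagni [12], who applied nested sampling to four injected signals of the minimal model. They found relative uncertainties on the bounce scale $H_1$ between 18% and 135%. Their intervals for the exponent $\beta$, which describes the growth of the coupling, all contain $\beta=0$.

In this work, we replace individual injections with inequalities valid on the whole parameter space, and we keep the numerical factors of both spectra. These factors decide the outcome. They cannot be absorbed in $H_1$, because $H_1$ cancels between the tensor and scalar amplitudes. The normalization of each spectrum taken separately is known [4, 6, 13], as is the tensor-to-scalar ratio of a curvaton in de Sitter space [13]. The new results are the sharp bound that they imply for this model, including the bends of the spectrum and all $\beta\ge0$, and its consequences for LISA.

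We find that the four signals of [12] exceed the largest signal of the minimal model by factors between 46 and 730. This reverses the conclusion that LISA can measure that model, and it makes LISA a much stronger test of it. An observation of any of the four signals would exclude the entire minimal parameter space as its origin, and would bound the departure from minimality away from zero.

Section 2 presents the model and its normalized spectra, and section 3 its parameter space. The results are stated in section 4 and discussed in section 5. Section 6 concludes, and the appendices contain the derivations. We set $\hbar=c=M_{\rm Pl}=1$, where $M_{\rm Pl}$ is the reduced Planck mass.

## 2 Pre-big-bang cosmology

We use the model of [8–10, 12]. Tensor and axion perturbations have the action

$$
S=\int d\tau\,d^3x\left\{\frac{\xi_h^2}{8}\left[(h_{ij}')^2-(\nabla h_{ij})^2\right]+\frac{\xi_\sigma^2}{2}\left[(\delta\sigma')^2-(\nabla\delta\sigma)^2\right]\right\},\tag{2.1}
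$$

where $\tau$ is conformal time. Both fields start in the vacuum. The pump fields $\xi_h$ and $\xi_\sigma$ are continuous and evolve as follows.

1. Low-energy phase, $\tau<-\tau_s$. Here $\xi_h\propto|\tau|^{1/2}$ and $\xi_\sigma\propto|\tau|^{-1-\delta/2}$, with $\delta:=1-n_{\rm s}=0.035$.
2. String phase, $-\tau_s<\tau<-\tau_1$:
$$
\xi_h=\frac1{H_1\tau_1}\left(\frac{|\tau|}{\tau_1}\right)^{\beta-1},\qquad \xi_\sigma=\frac1{H_1\tau_1}\left(\frac{|\tau|}{\tau_1}\right)^{\epsilon-\beta-1}.\tag{2.2}
$$
3. Post-bounce phase. The coupling is frozen and $\xi_h=\xi_\sigma=a$, with initial Hubble rate $H_1$. The universe is dominated by radiation, then by the dust-like oscillations of an axion of mass $m$ and initial amplitude $\sigma_i$, and then by radiation again.

S-duality corresponds to $\epsilon=0$. We denote by $f_s$ and $f_1$ the present frequencies of the modes $k=1/\tau_s$ and $k=1/\tau_1$, and we write $z_s=f_1/f_s$. The modes re-entering the horizon at the beginning and at the end of axion domination have frequencies $f_\sigma$ and $f_d$.

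On the plateau $f_s\ll f\ll f_d$ and for $\beta<3/2$, the template of [9, 12] reduces to

$$
\Omega^{\rm templ}_{\rm GW}(f)=\Omega_{\rm r0}H_1^2\left(\frac f{f_1}\right)^{2\beta},\qquad h^2\Omega_{\rm r0}=4.15\times10^{-5}.\tag{2.3}
$$

Solving the mode equation for $\beta\le1$ and $f,f_s\ll f_1$ gives instead (appendix A)

$$
\Omega_{\rm GW}(f)=\frac{c_g\Omega_{\rm r0}}{12\pi^2}\,H_1^2\,z_s^{-2\beta}F_\beta(f/f_s)\,D(f).\tag{2.4}
$$

The factor $c_g\simeq0.39$ accounts for the change in the number of Standard Model degrees of freedom after re-entry [14]; additional species would lower it. The function $D\le1$ describes the right bend of the spectrum and tends to 1 for $f\ll f_d$. The left bend is described by

$$
\begin{gathered}
F_\beta(x)=x^2\left|u_0B-u_1B_x\right|^2,\\
u_n=\sqrt{\frac{\pi x}2}\,\big[J_n(x)+iY_n(x)\big],\qquad B=\Gamma\!\left(\tfrac32-\beta\right)\left(\frac2x\right)^{\frac12-\beta}J_{\frac12-\beta}(x),
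\end{gathered}\tag{2.5}
$$

where a subscript $x$ denotes a derivative. On the plateau, (2.4) becomes

$$
\Omega_{\rm GW}(f)=\frac{c_g K(\beta)}{12\pi^2}\,\Omega_{\rm r0}H_1^2\left(\frac f{f_1}\right)^{2\beta},\qquad K(\beta):=\frac{4^{1-\beta}}{\pi}\,\Gamma^2\!\left(\tfrac32-\beta\right).\tag{2.6}
$$

Since $K(0)=1$, the flat template (2.3) is too large by $12\pi^2/c_g\simeq304$.

This factor can be checked with the formula $d\rho=\omega^4\langle n\rangle\,d\ln\omega/\pi^2$ from which [12] starts. The exact occupation number for a transition from de Sitter space to radiation is $\langle n\rangle=\frac14(\omega_1/\omega)^4$. At the transition $\omega_1=H_1$ and the background density is $3H_1^2$, so the graviton fraction is $H_1^2/(12\pi^2)$. Equation (23) of [4] gives the same coefficient.

In the scalar sector, the axion generates a curvature perturbation $\zeta=\mathcal N(\sigma_i)\,\delta\sigma$. At the CMB pivot $f_*=7.7\times10^{-17}$ Hz, its amplitude is (appendix A)

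$$
A_{\rm s}=K_{\rm s}\,\mathcal N^2\left(\frac{H_1}{2\pi}\right)^2z_s^{2(\beta-\epsilon)}\left(\frac{f_s}{f_*}\right)^{\delta}=2.1\times10^{-9},\tag{2.7}
$$

where $K_{\rm s}:=K(-\delta/2)=1.026$.

Langlois and Vernizzi [13, section 3.3] computed $\mathcal N$ for a quadratic curvaton that is initially light and dominates before it decays. Their coefficient relating the Bardeen potential to $\delta\sigma$ equals $2\mathcal N/3$. It tends to $4/(9\sigma_i)$ at small $\sigma_i$, and its numerically determined minimum is about 0.55, reached at $\sigma_i\simeq1.2$. Hence

$$
\mathcal N\ge\mathcal N_0\simeq0.82.\tag{2.8}
$$

References [8–10, 12] use (2.7) with $K_{\rm s}\mathcal N^2$ replaced by $2\mathcal T^2$, where $\mathcal T=0.13\sigma_i+0.25/\sigma_i-0.01$ is the fit of [7]. For $\sigma_i\le1$, this amounts to $\mathcal N_0\simeq0.52$. We keep $\mathcal N_0$ explicit and quote the main numbers for both choices.

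## 3 Parameter space

The following conditions are part of the definition of the model [8, 10].

- The scales probed by the CMB and by large-scale structure leave the horizon before the string phase:
$$
f_{\rm LSS}:=60f_*\simeq4.6\times10^{-15}\ {\rm Hz}\le f_s\le f_1.\tag{3.1}
$$
- The bounce is sub-Planckian, $H_1<1$, and the axion dominates before decaying, $m<\sigma_i^2\le1$. The end-point frequency of [9, 12], which we need only inside logarithms, then obeys
$$
f_1\simeq6.2\times10^{10}\,H_1^{1/2}\left(\frac{m}{\sigma_i^2}\right)^{1/3}{\rm Hz}<6.2\times10^{10}\,H_1^{1/2}\ {\rm Hz}.\tag{3.2}
$$
- In the *minimal* model, S-duality holds and the coupling does not decrease:
$$
\epsilon=0,\qquad\beta\ge0.\tag{3.3}
$$

The *non-minimal* model drops (3.3). We do not need the usual restriction $\beta<3$, nor any prior density on the parameters.

## 4 Methodology and results

Our method is to eliminate $H_1$ between the tensor and scalar spectra and to bound the remaining factors. No simulated data are used.

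**Upper bound on the GWB.** The main result, derived in appendix B, is the following. *In the minimal model, at all frequencies $10^{-4}\,{\rm Hz}\le f\ll f_1$,*

$$
\boxed{\ \Omega_{\rm GW}(f)\le\Omega_{\max}:=\frac{c_g\Omega_{\rm r0}A_{\rm s}}{3K_{\rm s}\mathcal N_0^2}\left(\frac{f_*}{f_{\rm LSS}}\right)^{\delta}.\ }\tag{4.1}
$$

*Equality holds for $\beta=0$, $f_s=f_{\rm LSS}$, $\mathcal N=\mathcal N_0$ and $f\ll f_d$.* Terms of relative order $f/f_1$, $f_{\rm LSS}/f$ and $(f_*/f_{\rm LSS})^2$ are neglected. Numerically,

$$
h^2\Omega_{\max}=\frac{9.57\times10^{-15}}{\mathcal N_0^2}\simeq\begin{cases}1.42\times10^{-14}&\text{with (2.8)},\\[2pt] 3.6\times10^{-14}&\text{with the fit }\mathcal T.\end{cases}\tag{4.2}
$$

For comparison, maximizing the template (2.3) with the fit $\mathcal T$, which is the problem considered in [9], gives $H_1=5.12\times10^{-4}$ and $h^2\Omega_{\rm GW}=1.09\times10^{-11}$. The bound (4.2) is lower by a factor of about 770, or 304 if the scalar normalization of [9, 12] is left untouched.

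**Reach of LISA.** With the noise model of the `SGWBinner` code [15, 16] used in [12], the signal-to-noise ratio (SNR) of any spectrum obeying (4.1) satisfies (appendix C)

$$
{\rm SNR}\le9.0\times10^{13}\,h^2\Omega_{\max}\sqrt{\frac{T_{\rm obs}}{4\,{\rm yr}}}\le\sqrt{\frac{T_{\rm obs}}{4\,{\rm yr}}}\times\begin{cases}1.3&\text{with (2.8)},\\ 3.3&\text{with the fit }\mathcal T.\end{cases}\tag{4.3}
$$

This assumes perfectly known noise and no foregrounds, so it bounds the performance of a realistic analysis as well. For a ten-year mission the two values become 2.0 and 5.1, still below the customary threshold ${\rm SNR}=10$ [16].

**A sum rule.** Let $\Omega_p$ be the value of the power law (2.6) at the pivot $f_p=10$ mHz, extrapolated if the right bend lies below $f_p$. Define

$$
L:=\ln\frac{f_1}{f_p},\qquad \ell:=\ln\frac{f_p}{f_s},\qquad \ell_0:=\ln\frac{f_p}{f_{\rm LSS}}=28.4 .
$$

Dividing (4.1) by (2.6) and substituting (2.7) for $A_{\rm s}$, we obtain

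$$
\Delta:=\ln\frac{\Omega_{\max}}{\Omega_p}=2\beta L+2(\beta-\epsilon)(L+\ell)+\delta(\ell_0-\ell)+2\ln\frac{\mathcal N}{\mathcal N_0}-\ln K(\beta).\tag{4.4}
$$

We use this identity for $-\frac12\le\beta\le1$, $\epsilon-\beta\le1$, $f_s\le4.8$ mHz and $f_1\gg f_p$. In the minimal model every term on the right-hand side is non-negative. Two consequences are derived in appendix D.

First, a signal above $\Omega_{\max}$ requires a definite departure from (3.3):

$$
177\,\max(-\beta,0)+116\,\max(\epsilon,0)\ \ge\ \ln\frac{\Omega_p}{\Omega_{\max}}.\tag{4.5}
$$

This inequality is independent of $H_1$, $m$, $\sigma_i$ and $z_s$. Table 1 applies it to the four spectra injected in [12].

| Signal | $h^2\Omega_p$ | $\Omega_p/\Omega_{\max}$ | 95% interval of [12] | (4.5) if $\epsilon=0$ | (4.5) if $\beta\ge0$ |
|---|---|---|---|---|---|
| High-SNR plateau | $6.6\times10^{-12}$ | 460 | $\lvert\beta\rvert<0.022$ | $\beta<-0.034$ | $\epsilon>0.052$ |
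| Low-SNR plateau | $6.6\times10^{-13}$ | 46 | $\lvert\beta\rvert<0.045$ | $\beta<-0.021$ | $\epsilon>0.033$ |
| Left bend | $4.2\times10^{-12}$ | 290 | $\lvert\beta\rvert<0.011$ | $\beta<-0.032$ | $\epsilon>0.048$ |
| Right bend | $1.0\times10^{-11}$ | 730 | $-0.04<\beta<0.02$ | $\beta<-0.037$ | $\epsilon>0.056$ |

*Table 1. Consequences of observing the signals of [12], using (2.8). A factor-of-two error in the amplitude shifts the last two columns by 0.004 and 0.006. Using the fit $\mathcal T$ weakens them by about 0.005 and 0.008.*

Second, in the minimal model one amplitude bounds $H_1$ from both sides. Let $H_p:=[12\pi^2\Omega_p/(c_g\Omega_{\rm r0})]^{1/2}$ be the value of $H_1$ that reproduces $\Omega_p$ at $\beta=0$. Then

$$
0\le\ln\frac{H_1}{H_p}\le\max\left(\frac\Delta6,\ \frac{\Delta-0.96}4\right),\qquad \mathcal N(\sigma_i)\le\mathcal N_0\,e^{\Delta/2}.\tag{4.6}
$$

If the left bend is also observed, then, with $\Delta_s:=\Delta-\delta\ln(f_s/f_{\rm LSS})$,

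$$
0\le\ln\frac{H_1}{H_p}\le\frac{\Delta_s}4,\qquad \mathcal N(\sigma_i)\le\mathcal N_0\,e^{\Delta_s/2}.\tag{4.7}
$$

These bounds apply to any detector able to reach the signal. Since they involve only ratios, they also hold within the normalization of [12], with $H_p^2=\Omega_p/\Omega_{\rm r0}$ and $h^2\Omega_{\max}=1.09\times10^{-11}$. Table 2 evaluates them in that normalization, to allow a comparison at the same parameter points.

| Injected $(\log_{10}H_1,\sigma_i)$ | $\Delta$ | Width in [12] (68%) | Width, $\Omega_p$ exact | Width, $\ln\Omega_p\pm0.2$ | $\sigma_i$, $\ln\Omega_p\pm0.2$ |
|---|---|---|---|---|---|
| High-SNR plateau $(-3.4,0.80)$ | 0.504 | 62% | 9% | 26% | $>0.53$ |
| Low-SNR plateau $(-3.9,0.20)$ | 2.807 | 135% | 60% | 80% | $>0.15$ |
| Left bend $(-3.5,0.95)$ | $\Delta_s=0.036$ | 18% | 0.9% | 13% | $>0.74$ |
| Right bend $(-3.3,0.95)$ | 0.044 | 63% | 0.7% | 12% | $>0.75$ |

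*Table 2. Full relative width of the allowed range of $H_1$, and lower bound on $\sigma_i$. For the left bend, $f_s$ is exact in the fourth column and known within a factor of two in the last two. The errors on $\Omega_p$ and $f_s$ are assumed, not forecast. The gain in $H_1$ comes from (3.1) and (3.3), which the priors of [12] do not impose.*

## 5 Discussion

We now examine what changes for each parameter.

- **$\beta$.** In [12], a flat signal in LISA is compatible with the minimal model. By (4.1) it is not, and the amplitude alone establishes this. If S-duality holds, (4.5) relates two observables, since the slope of the plateau is $n_{\rm t}=2\beta$:
$$
n_{\rm t}\le-0.011\,\ln(\Omega_p/\Omega_{\max})\qquad\text{for }\Omega_p>\Omega_{\max}.
$$
For the high-SNR plateau and the left bend, this range does not overlap the intervals of [12]. To the extent that those intervals measure the slope, these two signals would exclude the S-dual non-minimal model too.

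- **$\epsilon$.** This parameter is not varied in [12]. Each of the four signals, if flat, implies a lower bound on $\epsilon$ between 0.03 and 0.06. Since $\xi_h\xi_\sigma\propto|\tau|^{\epsilon-2}$, a positive $\epsilon$ can also represent a curvature that keeps growing during the string phase.

- **$H_1$.** At fixed $\Omega_p$ and $\beta=0$, the template (2.3) underestimates $H_1$ by a factor $\sqrt{304}\simeq17$. This bias far exceeds the 18% statistical uncertainty of [12], and (2.6) removes it. In the minimal model, (4.6) shows that the interval for $H_1$ shrinks to a point as the signal approaches $\Omega_{\max}$, even if no bend is seen.

- **$\sigma_i$.** Equation (4.6) gives a lower bound for plateaus and right bends, for which [12] finds essentially none. For the left bend, the entry in table 2 is weaker than the value 0.85 reported there.

- **$m$.** The axion mass sets the position of the right bend but cannot raise the amplitude, because $D\le1$. We do not improve the uncertainty on $m$.

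The bound (4.1) concerns the gravitons amplified from the vacuum in the model of section 2. Its value is insensitive to the profile of the transitions. A plateau mode is deep inside the horizon at $-\tau_s$ and frozen at $-\tau_1$, and a short transition with a regular, nonvanishing pump field does not affect it. Higher-curvature terms that alter the two kinetic terms in (2.1) differently, for instance through different propagation speeds, lie outside the minimal model. With (2.8), they would have to raise the ratio of tensor to axion power about eightfold to reach ${\rm SNR}=10$ in four years.

## 6 Conclusions

The common normalization of the tensor and axion spectra leads to the following conclusions.

- The GWB of the minimal pre-big-bang model has a sharp maximum $h^2\Omega_{\rm GW}\simeq1.4\times10^{-14}$ in the LISA band, almost three orders of magnitude below the previous one.
- Its SNR in LISA is at most 1.3 in four years, or 3.3 with the scalar normalization of earlier work. The minimal model therefore predicts no detection.
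- A pre-big-bang signal seen by LISA would require $\beta<0$ or $\epsilon>0$, by at least the amount given in (4.5).
- A detector able to measure the minimal signal would confine $H_1$ and $\sigma_i$ to the ranges (4.6) without measuring the slope.

Future LISA analyses of this scenario should therefore use the normalization (2.4) and include $\epsilon$ among the free parameters.

## A Derivation of (2.4) and (2.7)

Let $\psi$ stand for $\delta\sigma$, or for one half of a tensor amplitude with unit-norm polarization tensor. Then (2.1) gives $(\xi^2\psi')'+k^2\xi^2\psi=0$, with $\xi\psi\to e^{-ik\tau}/\sqrt{2k}$ in the far past. Both $\psi$ and $\psi'$ are continuous at the transitions. Define

$$
y:=\frac{\sqrt{2k^3}}{H_1}\,\psi,\qquad x:=-k\tau,\qquad x_s:=\frac f{f_s},\qquad x_1:=\frac f{f_1}.
$$

The axion and tensor power spectra are

$$
\mathcal P_{\delta\sigma}=\left(\frac{H_1}{2\pi}\right)^2|y|^2,\qquad \mathcal P_{\rm t}=8\left(\frac{H_1}{2\pi}\right)^2|y|^2.\tag{A.1}
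$$

**Tensor modes.** In the first phase, $\xi_h\psi=u_0(x)/\sqrt{2k}$ up to a phase. Using (2.2) at $\tau=-\tau_s$,

$$
y(x_s)=x_sz_s^{-\beta}u_0(x_s),\qquad y_x(x_s)=-x_sz_s^{-\beta}u_1(x_s).\tag{A.2}
$$

With $p:=1-\beta$, the mode in the string phase and the function $B$ of (2.5) obey

$$
y_{xx}-\frac{2p}xy_x+y=0,\qquad B_{xx}+\frac{2p}xB_x+B=0.\tag{A.3}
$$

Differentiation shows that $yB+y_xB_x$ is constant. For $p\ge0$, $y_x$ stays bounded as $x\to0$, while $B(0)=1$ and $B_x(0)=0$. The constant is therefore the frozen value $y(0)$. Evaluating it with (A.2) gives

$$
|y(0)|^2=z_s^{-2\beta}F_\beta(x_s).\tag{A.4}
$$

An analogous expression, for a differently matched background, appears in [4].

In terms of $U:=\sqrt{\pi x/2}\,J_{3/2-\beta}$ and $V:=\sqrt{\pi x/2}\,J_{1/2-\beta}$,

$$
F_\beta=K(\beta)\,x^{2\beta}\,W,\qquad W:=|u_0V+u_1U|^2.\tag{A.5}
$$

The Bessel asymptotics give $W\to1$ as $x\to\infty$, which leads from (2.4) to (2.6).

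**Post-bounce evolution.** Here $a'>0$, and $a''\ge0$ for any mixture of dust and radiation. Set $v:=ay$ and $Q:=(|v'|^2+k^2|v|^2)^{1/2}/a'$. From $v''+k^2v=a''y$ and $y'=(a'/a)(v'/a'-y)$ we get

$$
Q'\le\frac{a''}{a'}\,(|y|-Q),\qquad |y|'\le\frac{a'}a\,(Q-|y|).
$$

The larger of $Q$ and $|y|$ thus never increases. At the bounce $a'/a=1/\tau_1$, so at all later times

$$
Q^2\le M^2:=\max\left(|y|^2,\ |y-x_1y_x|^2+x_1^2|y|^2\right)\Big|_{x=x_1}.\tag{A.6}
$$

For a frozen mode, $M=|y(0)|$. If such a mode re-enters well after the axion decays, then $y=y(0)\sin(k\tau)/(k\tau)$ and $Q=|y(0)|$.

Inside the horizon, (2.1) and (A.1) give $d\rho_{\rm GW}/d\ln k=(H_1/2\pi)^2Q^2a'^2/a^4$. The background density is $\rho=3a'^2/a^4$, so the graviton fraction is $H_1^2Q^2/(12\pi^2)$.

We evaluate this fraction when the horizon corresponds to a present frequency of $10^{-5}$ Hz, at which time all modes of interest are inside it. Then $\rho a^4$ is $c_g$ times its present value for radiation if the axion has already decayed, and is smaller otherwise. Since the gravitons subsequently redshift as $a^{-4}$,

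$$
\Omega_{\rm GW}(f)\le\frac{c_g\Omega_{\rm r0}}{12\pi^2}H_1^2M^2,\tag{A.7}
$$

with equality for frozen modes with $f\ll f_d$. Together with (A.4), this proves (2.4) and $D\le1$. The inequality (A.7) holds for every $\beta$.

**Axion modes.** In the first phase, $\xi_\sigma\psi=u_{(3+\delta)/2}(x)/\sqrt{2k}$. Hence

$$
y=x_sz_s^{\beta-\epsilon}\,(x/x_s)^{1+\delta/2}\,u_{(3+\delta)/2}(x).
$$

At small $x$, $|u_{(3+\delta)/2}|^2=K_{\rm s}x^{-2-\delta}[1+O(x^2)]$. The pivot mode has $x_s\le1/60$, so it freezes before the string phase, with $|y|^2=K_{\rm s}z_s^{2(\beta-\epsilon)}x_s^{-\delta}$. It stays frozen because $\xi_\sigma$ does not decrease for $\epsilon-\beta\le1$. Multiplying $\mathcal P_{\delta\sigma}$ by $\mathcal N^2$ gives (2.7).

## B Derivation of (4.1)

Eliminating $H_1$ between (A.7) and (2.7) at $\epsilon=0$, and using $\mathcal N\ge\mathcal N_0$, we have

$$
\frac{\Omega_{\rm GW}(f)}{\Omega_{\max}}\le R:=\left(\frac{f_{\rm LSS}}{f_s}\right)^{\delta}z_s^{-2\beta}M^2.\tag{B.1}
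$$

We must show that $R\le1$. Two effects could spoil this: the spectrum overshoots the plateau near $f_s$, and tensor modes grow outside the horizon for $\beta>3/2$.

We use the following consequences of Nicholson's formula [17]. The function $|u_0|^2$ increases to 1, the function $|u_0|^2/x$ decreases, and $|u_1|^2\le1+3/(8x^2)$. Since $(|u_0|^2)_x=|u_0|^2/x-2\,{\rm Re}(u_0u_1^*)$, it follows that

$$
|u_0|^2\le1,\qquad|u_1|^2\le1+\frac3{8x^2},\qquad0\le{\rm Re}(u_0u_1^*)\le\frac1{2x}.\tag{B.2}
$$

We also note that, for $f\ge10^{-4}$ Hz,

$$
\left(\frac{f}{4f_{\rm LSS}}\right)^{\delta}>e^{0.78}>2.18.\tag{B.3}
$$

**Case 1: $\beta\ge1$ or $x_s\le0.4$.** By (A.3), the quantity $E:=|y|^2+|y_x|^2$ obeys $E_x=4p|y_x|^2/x$. Therefore $E(x_1)\le E(x_s)$ if $p\ge0$, and $E(x_1)\le z_s^{-4p}E(x_s)$ if $p<0$.

Equations (A.2) and (B.2) give $E(x_s)\le z_s^{-2\beta}(2x_s^2+\frac38)$. The Cauchy–Schwarz inequality in (A.6) gives $M^2\le(1+2x_1^2)E(x_1)$. Combining these bounds,

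$$
z_s^{-2\beta}M^2\le(1+2x_1^2)\left(2x_s^2+\tfrac38\right)z_s^{-4\min(\beta,1)}.\tag{B.4}
$$

The growth of the tensor mode at large $\beta$ is thus compensated by the scalar normalization.

If $x_s\le0.4$, then $x_1\le0.4$ and the right-hand side of (B.4) is below 0.92. If $\beta\ge1$, we use $x_s=z_sx_1$ to bound it by $(1+2x_1^2)(2x_1^2+\frac38)$, which is again below 0.92 for $x_1\le0.4$. In both cases $R<1$.

In the remaining cases, $0\le\beta<1$ and $z_s>0.4/x_1\gg1$. The mode is frozen at the bounce, up to corrections of order $x_1$, and (A.4) gives

$$
R=\left(\frac{f_{\rm LSS}}{f_s}\right)^{\delta}z_s^{-4\beta}F_\beta(x_s).\tag{B.5}
$$

**Case 2: $0\le\beta<1$ and $0.4<x_s\le4$.** Consider first $\beta=0$. Then $B=\sin x/x$ and $-B_x=j_1(x)$ is a spherical Bessel function. By (B.2),

$$
F_0\le\sin^2x+x^2j_1^2+\tfrac38j_1^2+|j_1|.
$$

The derivative of $\sin^2x+x^2j_1^2$ is $2(\sin^2x-x^2j_1^2)/x$. On $(0,4]$, this function is largest at $x\simeq2.04$, where it is below 1.59. Also $|j_1|<0.44$. Hence $F_0<2.11$.

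For $0<\beta<1$, we use Poisson's integral [17]:

$$
B(x)=\int_0^1w(t)\cos(xt)\,dt,\qquad w(t)=\frac{(1-t^2)^{-\beta}}{\int_0^1(1-s^2)^{-\beta}ds}.
$$

The numerator of $w$ is at least 1 and its denominator is at most $1/(1-\beta)$. Thus $w$ is the sum of the constant $1-\beta$ and a non-negative function of integral $\beta$. The constant part reproduces the case $\beta=0$. For the other part, we use

$$
x\,|u_0\cos xt+u_1t\sin xt|\le\left(2x^2+\tfrac38\right)^{1/2}.
$$

For $x\le4$, this gives

$$
\sqrt{F_\beta}\le(1-\beta)\sqrt{2.11}+5.7\beta\le\sqrt{2.11}\;e^{3\beta}.
$$

Since $z_s>e^{3/2}$, we obtain $z_s^{-4\beta}F_\beta\le2.11$. Finally $f_s\ge f/4$, so (B.3) and (B.5) imply $R<2.11/2.18<1$.

**Case 3: $0\le\beta<1$ and $x_s>4$.** The function $\ln K$ is convex and vanishes at $\beta=0$ and $\beta=1$, so $K\le1$. Since $x_s\le z_s$, equations (A.5) and (B.5) give $R\le(f_{\rm LSS}/f_s)^\delta\,W(x_s)$.

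To bound $W$, note that $U_{xx}+[1-p(p+1)/x^2]U=0$. The function

$$
I:=U_x^2+\left[1-\frac{p(p+1)}{x^2}\right]U^2
$$

has derivative $2p(p+1)U^2/x^3\ge0$ and tends to 1, so $I\le1$. Substituting $U_x=V-pU/x$ and using $0<p\le1$,

$$
1\ge U^2+V^2-\frac{2p}xUV-\frac p{x^2}U^2\ge(U^2+V^2)\left(1-\frac1x-\frac1{x^2}\right).
$$

Together with (B.2), this yields, for $x\ge4$,

$$
W\le\frac{1+\frac1{2x}+\frac3{8x^2}}{1-\frac1x-\frac1{x^2}}\le e^{0.6/x}\,e^{1.9/x}.
$$

Consequently,

$$
\ln R\le2.5\,\frac{f_s}f-\delta\ln\frac{f_s}{f_{\rm LSS}},\qquad f_{\rm LSS}\le f_s\le\frac f4.
$$

The right-hand side is convex in $\ln f_s$, so its maximum is at an end point. At $f_s=f/4$ it is below $0.625-0.78<0$, by (B.3). At $f_s=f_{\rm LSS}$ it equals $2.5f_{\rm LSS}/f<2\times10^{-10}$, which is of the order neglected in (4.1).

This completes the proof of the bound. The conditions for equality follow by inserting (2.7) in (2.6) at $\beta=0$.

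## C Derivation of (4.3)

Let $\varphi:=f/{\rm mHz}$ and $\theta:=f/(19.1\,{\rm mHz})$. For each of the channels A and E, the nominal noise and the standard approximation to the response [15, 16] give the equivalent energy density

$$
h^2\Omega_n=\frac{4\pi^2f^3}{3(H_0/h)^2}\,\frac{1+0.7\theta^2}{0.9}\left[4(1+\cos\theta+\cos^2\theta)\,s_{\rm TM}+(2+\cos\theta)\,s_{\rm OMS}\right].
$$

Here $H_0/h=3.24\times10^{-18}\,{\rm s}^{-1}$, and the test-mass and optical-metrology noises are

$$
\begin{aligned}
s_{\rm TM}&=\frac{9.24\times10^{-40}}{\varphi^4}\left(1+\frac{0.16}{\varphi^2}\right)\left[1+\left(\frac\varphi8\right)^4\right]{\rm Hz}^{-1},\\
s_{\rm OMS}&=3.6\times10^{-41}\left(1+\frac{16}{\varphi^4}\right){\rm Hz}^{-1}.
\end{aligned}
$$

The null channel T is several orders of magnitude less sensitive and does not contribute at our accuracy.

We have $(2+\cos\theta)(1+0.7\theta^2)\ge3$. This follows from $\cos\theta\ge1-\theta^2/2$ for $\theta^2\le4$, and from the second factor alone otherwise. Similarly,

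$$
(1+\cos\theta+\cos^2\theta)(1+0.7\theta^2)\left[1+(\varphi/8)^4\right]\ge3.
$$

Indeed, for $\theta^2\le4/7$ it suffices to bound the first factor below by $3-\frac32\theta^2$. For larger $\theta$, the first factor is at least $3/4$ and the last exceeds 4. Hence

$$
h^2\Omega_n\ge\frac{c_1}\varphi+c_2\varphi^3,\qquad c_1=1.78\times10^{-11},\quad c_2=1.50\times10^{-13}.
$$

We insert (4.1) in the LISA band $f\ge10^{-4}$ Hz and then extend the integral to all frequencies:

$$
{\rm SNR}^2=2T_{\rm obs}\int df\,\frac{\Omega_{\rm GW}^2}{\Omega_n^2}\le2T_{\rm obs}\,(h^2\Omega_{\max})^2\,(1\,{\rm mHz})\int_0^\infty\frac{\varphi^2\,d\varphi}{(c_1+c_2\varphi^4)^2}.
$$

The last integral equals $(\pi\sqrt2/16)\,c_1^{-5/4}c_2^{-3/4}=3.15\times10^{22}$. Setting $T_{\rm obs}=4\,{\rm yr}=1.26\times10^8$ s gives (4.3).

## D Derivation of (4.5)–(4.7)

The stated ranges and (3.2) imply $0.73\le\ell\le\ell_0$ and $0<L<29.5$. Convexity of $\ln K$, together with $K(-\frac12)=8/\pi$, $K(0)=K(1)=1$ and $K'(0)=-1.459$, gives

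$$
\ln K\le-2\beta\quad\left(-\tfrac12\le\beta\le0\right),\qquad-1.46\,\beta\le\ln K\le0\quad(0\le\beta\le1).
$$

Write $\beta_-:=\max(-\beta,0)$ and $\epsilon_+:=\max(\epsilon,0)$. Dropping the third and fourth terms of (4.4), which are non-negative, we find

$$
-\Delta\le(4L+2\ell_0+2)\,\beta_-+2(L+\ell_0)\,\epsilon_+\le177\,\beta_-+116\,\epsilon_+ .
$$

This is (4.5).

In the minimal model, (2.6) gives $\lambda:=\ln(H_1/H_p)=\beta L-\frac12\ln K$, so that $0\le\lambda\le\beta(L+0.73)$. The sum rule becomes

$$
\Delta=2\lambda+2\beta(L+\ell)+\delta(\ell_0-\ell)+2\ln\frac{\mathcal N}{\mathcal N_0}.\tag{D.1}
$$

All terms are non-negative, which proves both bounds on $\mathcal N$. Since $\ell\ge0.73$, the second term is at least $2\lambda$. Thus $\Delta_s\ge4\lambda$, which completes (4.7).

If $f_s$ is unknown, we minimize (D.1) over $\ell$. It is linear in $\ell$, so only the end points matter.

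- At $\ell=0.73$, it is at least $4\lambda+0.96$.
- At $\ell=\ell_0$, it is at least $6\lambda$. Indeed, (2.7) gives $H_1<5.2\times10^{-4}$ for either value of $\mathcal N_0$, and then (3.2) gives $L<25.7$. It follows that $L+\ell_0\ge2(L+0.73)$.

Therefore $\Delta\ge\min(6\lambda,\,4\lambda+0.96)$, which is (4.6). The same argument applies to the template (2.3), with $K$ replaced by 1.

## References

[1] M. Colpi et al., *LISA Definition Study Report*, arXiv:2402.07571.

[2] M. Gasperini and G. Veneziano, *Pre-big-bang in string cosmology*, Astropart. Phys. **1** (1993) 317, hep-th/9211021.

[3] R. Brustein, M. Gasperini, M. Giovannini and G. Veneziano, *Relic gravitational waves from string cosmology*, Phys. Lett. B **361** (1995) 45.

[4] A. Buonanno, M. Maggiore and C. Ungarelli, *Spectrum of relic gravitational waves in string cosmology*, gr-qc/9605072.

[5] K. Enqvist and M.S. Sloth, *Adiabatic CMB perturbations in pre-big bang string cosmology*, hep-ph/0109214.

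[6] D.H. Lyth and D. Wands, *Generating the curvature perturbation without an inflaton*, hep-ph/0110002.

[7] V. Bozza, M. Gasperini, M. Giovannini and G. Veneziano, *Constraints on pre-big bang parameter space from CMBR anisotropies*, hep-ph/0212112.

[8] M. Gasperini, *Observable gravitational waves in pre-big bang cosmology: an update*, JCAP **12** (2016) 010, arXiv:1606.07889.

[9] I. Ben-Dayan, G. Calcagni, M. Gasperini, A. Mazumdar, E. Pavone, U. Thattarampilly and A. Verma, *Gravitational-wave background in bouncing models from semi-classical, quantum and string gravity*, JCAP **09** (2024) 058, arXiv:2406.13521.

[10] P. Conzinu, G. Fanizza, M. Gasperini, E. Pavone, L. Tedesco and G. Veneziano, *Constraints on the Pre-Big Bang scenario from a cosmological interpretation of the NANOGrav data*, arXiv:2412.01734.

[11] Q. Tan, Y. Wu and L. Liu, *Pre-big-bang cosmology cannot explain NANOGrav 15-year signal*, arXiv:2411.16505; Q. Tan et al., *Constraints on pre-big-bang cosmology from Advanced LIGO and Advanced Virgo's first three observing runs*, arXiv:2412.09461.

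[12] X. Vilas Currás and G. Calcagni, *LISA as a probe of pre-big-bang physics: a nested sampling analysis*, arXiv:2511.16748.

[13] D. Langlois and F. Vernizzi, *Mixed inflaton and curvaton perturbations*, astro-ph/0403258.

[14] Y. Watanabe and E. Komatsu, *Improved calculation of the primordial gravitational wave spectrum in the Standard Model*, astro-ph/0604176.

[15] R. Flauger et al., *Improved reconstruction of a stochastic gravitational wave background with LISA*, JCAP **01** (2021) 059, arXiv:2009.11845.

[16] J. Kume, M. Peloso, M. Pieroni and A. Ricciardone, *Assessing the impact of unequal noises and foreground modeling on SGWB reconstruction with LISA*, arXiv:2410.10342.

[17] G.N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press (1944), §§3.3 and 13.73–13.75.
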